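# A short proof of the semi-classical expansion for Toeplitz operators on strictly pseudoconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_R$ be the Bergman–Toeplitz operator of a Reeb-like vector field on a strictly pseudoconvex domain. Hsiao and Marinescu proved that the kernel of $\chi(T_R/k)$ is a semi-classical oscillatory integral with complex phase. We derive this directly from Kohn's estimate and the Cauchy–Fantappiè formula. We write the Bergman kernel as a superposition of approximate eigenfunctions of $T_R$, and then apply Taylor's formula to $\chi$. No expansion of a Bergman or Szegő kernel is assumed.

## 1. The theorem

Let $M$ be a relatively compact, smoothly bounded, strictly pseudoconvex domain in a Hermitian manifold $M'$ of complex dimension $n$. Let $X=\partial M$, and let $\rho$ be a defining function with $|d\rho|=1$ on $X$. Put $\omega_0=i(\bar\partial\rho-\partial\rho)$. The Levi form $\mathcal L$ is the restriction of $\partial\bar\partial\rho$ to $T^{1,0}X$. Its determinant is taken with respect to the Hermitian extension of the Riemannian metric.

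Let $B$ be the orthogonal projection of $L^2(M)$ onto the subspace $\mathcal H$ of holomorphic functions. Let $T$ be a real vector field, tangent to $X$, with $\omega_0(T)>0$ on $X$. Let $R$ be a formally self-adjoint first order differential operator that equals $\frac12((-iT)+(-iT)^*)$ near $X$. Let $T_R$ be $BRB$ with its maximal domain, that is, the adjoint of $BRB|_{C^\infty(\overline M)}$. Fix a real function $\chi\in C_c^\infty((0,\infty))$, and write
$$Y=\overline M\times\overline M,\qquad \Delta=\{(x,x):x\in X\}.$$

Along $X$ there is a unique $(1,0)$ vector field $E$ with $E\rho=\frac12$ and $\partial\bar\partial\rho(E,\bar L)=0$ for all $L\in T^{1,0}X$. Put $\nu=E+\bar E$. Any coordinates $x$ on $X$ extend to coordinates $(x,\rho)$ on $M'$ with $\partial_\rho=\nu$ on $X$.

**Theorem 1** (Hsiao–Marinescu). *The operator $T_R$ is self-adjoint, and for $k\ge1$ the kernel $K_k$ of $\chi(T_R/k)$ lies in $C^\infty(Y)$. There are a phase $\Psi\in C^\infty(Y)$, a compact interval $I\subset(0,\infty)$, and smooth amplitudes $b,b_0,b_1,\dots$ supported in $t\in I$, such that*
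$$K_k(z,w)=\int_0^\infty e^{ikt\Psi(z,w)}b(z,w,t,k)\,dt+O(k^{-\infty}),\qquad b\sim\sum_{l\ge0}k^{n+1-l}b_l(z,w,t).\tag{1}$$
*Both relations hold with all derivatives, uniformly on $Y$ and $Y\times I$ respectively, and*
$$b_0(x,x,t)=\pi^{-n}\det(\mathcal L_x)\,\chi\big(t\,\omega_0(T(x))\big)\,t^n\qquad(x\in X).\tag{2}$$
*The phase has the following properties.*

* **(P1)** *$\Psi(w,z)=-\overline{\Psi(z,w)}$, $\Psi=0$ on $\Delta$, and $\operatorname{Im}\Psi>0$ on $Y\setminus\Delta$.*
* **(P2)** *On $\Delta$ we have $d_z\Psi=-2i\partial\rho$ and $d_w\Psi=-2i\bar\partial\rho$, and $\bar\partial_z\Psi$ vanishes there to infinite order.*
* **(P3)** *In any coordinates $z=(x,\rho(z))$, $w=(y,\rho(w))$ centred at $p\in X$ with $\partial_\rho=\nu$ at $p$, there is a smooth $f=O(|z|)$ such that*
$$\Psi(z,w)=\Psi(x,y)-i\rho(z)(1+f(z))-i\rho(w)(1+\overline{f(w)})+O(|(z,w)|^3).$$

*Moreover, $\tau(z)K_k(z,w)\hat\tau(w)=O(k^{-\infty})$ in $C^\infty(Y)$ if $\tau,\hat\tau\in C^\infty(\overline M)$ have disjoint supports, or if $\tau\in C_c^\infty(M)$ and $\hat\tau=1$.*

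This contains all three parts of [HM, Theorem 1.1], since the global formula (1) restricts to every coordinate patch. By (P1) and (P2), the function $\varphi_-=\Psi|_{X\times X}$ has the properties required there of the boundary phase.

Two points in the statement in [HM] need interpretation. The identity $d_z\Psi=-d_w\Psi$ must be read on $TX$, because in the normal direction it would contradict (P3). Also, [HM] does not specify how the coordinates are extended off $X$, and (P3) cannot hold for every extension. Section 7 explains our choice and shows how to prescribe a different $\varphi_-$.

### Earlier proofs

Fefferman [Fe] and Boutet de Monvel–Sjöstrand [BS] described the singularity of the Bergman kernel. The only proof of Theorem 1 that I know of is the one in [HM]. It has three stages.

1. It reduces the problem to the boundary, using a Poisson operator and Hsiao's microlocal construction of a boundary projector [Hs].
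2. It adapts the theorem of Herrmann–Hsiao–Marinescu–Shen [HHMS]. That theorem rests on a parameter-dependent calculus of complex Fourier integral operators for the resolvent, and on the Helffer–Sjöstrand formula.
3. It returns to the domain by a WKB construction.

The later works [CHH] and [Sh] on CR manifolds build on the method of the second stage. The introduction of [HHMS] points out an alternative to that stage, through a pseudodifferential operator that commutes with the Szegő projector [BG]. This too presupposes the microlocal theory of the projector.

### What is new

The contribution of this paper is the proof in Sections 2–6, which removes all three stages. It uses no pseudodifferential or Fourier integral calculus, no stationary phase, no resolvent parametrix and no reduction to the boundary. The Boutet de Monvel–Sjöstrand expansion of the Bergman kernel comes out as a by-product. A single approximate-eigenfunction estimate, (10) below, gives the self-adjointness of $T_R$, the smoothness of $K_k$, and the remainder bound in (1).

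Several ideas are borrowed.

* The polarized defining function is the phase of [BS].
* Projecting a Cauchy–Fantappiè kernel goes back to Kerzman–Stein [KS] and Ligocka [Li].
* The integration by parts in Section 5 is related to Bell's lemma [Be] and to the negligible amplitudes of Berman–Berndtsson–Sjöstrand [BBS].
* Expanding a function of an operator about its value on a coherent state is a familiar device; see [GC] for a recent instance.
* On CR manifolds, coefficients of the form (13) appear in [CHH].

## 2. Tools and notation

We quote two classical results.

**Kohn's estimate** [FK, Chapter III]. *The projection $B$ preserves $C^\infty(\overline M)$, and $\|u-Bu\|_{H^q}\le C_q\|\bar\partial u\|_{H^q}$ for all $u\in C^\infty(\overline M)$ and $q=0,1,2,\dots$*

Indeed, $u-Bu=\bar\partial^*\mathcal N\bar\partial u$, and the $\bar\partial$-Neumann operator $\mathcal N$ on $(0,1)$-forms gains one derivative. In particular, $\mathcal H^\infty=\mathcal H\cap C^\infty(\overline M)$ is dense in $\mathcal H$.

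**The Cauchy–Fantappiè formula** [Ra, Chapter IV]. *Let $\eta=\sum\eta_j\,dz_j$ be smooth on an open subset of $\mathbb C^n\setminus\{w\}$, with $\sum\eta_j(z_j-w_j)=1$. Then*
$$\Omega(\eta)=(2\pi i)^{-n}\,\eta\wedge(\bar\partial\eta)^{n-1}$$
*is closed. If $\eta$ is defined near the boundary of a ball $D\ni w$, and $f$ is holomorphic near $\overline D$, then $f(w)=\int_{\partial D}f\,\Omega(\eta)$.*

Unless otherwise indicated, operators and vector fields act on $z$, and $w$ is a parameter. We write $\|\cdot\|$ for the $L^2(M)$ norm and $|\cdot|_q$ for the $C^q(Y)$ norm. Apply Kohn's estimate and Sobolev embedding to the $w$-derivatives of $u\in C^\infty(Y)$. This shows that $B$ is continuous on $C^\infty(Y)$, and that
$$|u-Bu|_q\le C_q|\bar\partial u|_{q+n+1}.\tag{3}$$

Smooth functions on $Y$ extend to $M'\times M'$ with control of all derivatives. Let $\delta$ be the distance to $\Delta$. Let $\mathcal I^m$ be the space of smooth functions whose derivatives of order less than $m$ vanish on $\Delta$. For $m\le0$ this imposes no condition. We use two standard facts of real analysis.

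* **Borel's lemma.** If $a_j\in\mathcal I^{m+j}$ for $j\ge0$, there is a smooth $a$ with $a-\sum_{j<N}a_j\in\mathcal I^{m+N}$ for all $N$. Likewise, every formal series in $k^{-1}$ with smooth coefficients has an asymptotic sum. Both constructions only insert cutoffs, so they allow a parameter $t$ and preserve support in $t\in I$.
* **Interpolation.** Suppose $F_k=O(k^{-\infty})$ in $L^2(Y)$ and each $|F_k|_q$ grows at most polynomially in $k$. Then $F_k=O(k^{-\infty})$ in $C^\infty(Y)$. This follows from $\|F\|_{H^q}^2\le C\|F\|_{L^2}\|F\|_{H^{2q}}$ and Sobolev embedding.

## 3. The phase

We work with $\Phi=-i\Psi$, so that $e^{it\Psi}=e^{-t\Phi}$.

**Lemma 2.** *There is $\Phi\in C^\infty(M'\times M')$ such that $\Psi=i\Phi$ satisfies (P1)–(P3) and $\operatorname{Re}\Phi\ge c\delta^4$ on $Y$, with $c>0$. Near $\Delta$, the form $\bar\partial\Phi$ vanishes to infinite order on $z=w$, and $\Phi(z,z)=-2r(z)$ with $r=\rho+O(\rho^2)$.*

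*Proof.* Put $r_0=\rho+\kappa\rho^2$, where $\kappa$ is real and equals $-2\partial\bar\partial\rho(E,\bar E)$ on $X$. Along $X$, the Hermitian form $\partial\bar\partial r_0$ is then nonnegative, with kernel $\mathbb CE$.

In a holomorphic chart, use Borel's lemma to choose $\Phi_0$ with Taylor series
$$-2\sum_\gamma \partial^\gamma r_0(w)\,(z-w)^\gamma/\gamma!$$
along $z=w$. Then $\Phi_0(z,z)=-2r_0(z)$. Termwise differentiation shows that $\bar\partial_z\Phi_0$ and $\partial_w\Phi_0$ vanish to infinite order on $z=w$. These conditions determine the Taylor series, and $\overline{\Phi_0(w,z)}$ satisfies them too. We may therefore patch the local choices and symmetrize, so that $\Phi_0(w,z)=\overline{\Phi_0(z,w)}$. On $\Delta$, for real vectors $V,W$,
$$d_z\Phi_0=-2\partial\rho,\qquad d_w\Phi_0=-2\bar\partial\rho,\qquad V_zW_w\Phi_0=-2\,\partial\bar\partial r_0(V^{1,0},W^{0,1}).\tag{4}$$

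Set $\Phi=\Phi_0+C\Phi_0^4$, with $C>0$ to be chosen. This preserves the symmetry, the infinite-order vanishing and (4).

To prove positivity, use coordinates on $X$ and write $x=m+\xi/2$, $y=m-\xi/2$. By symmetry, $\operatorname{Re}\Phi_0(x,y)$ is even in $\xi$. Since $\Phi_0(x,x)=0$, (4) gives
$$\Phi_0(x,y)=-i\omega_0(\xi)+O(|\xi|^2),\qquad \operatorname{Re}\Phi_0(x,y)=Q(\xi)+O(|\xi|^4),$$
where $Q(\xi)=\partial\bar\partial r_0(\xi^{1,0},\xi^{0,1})\ge0$, evaluated at $m$. The form $Q$ is positive on $\ker\omega_0\cap TX$, so $Q^2+\omega_0(\xi)^4\ge c_0|\xi|^4$. When $\xi$ is so small that $CQ\le1$, we have $Q\ge CQ^2$, and hence
$$\operatorname{Re}\Phi(x,y)\ge (Cc_0-C_1)|\xi|^4-CC_1|\xi|^5,$$
with $C_1$ independent of $C$. Fix $C$ large. Then $\operatorname{Re}\Phi(x,y)\ge|x-y|^4$ for small $|x-y|$.

By (4), the derivatives of $\operatorname{Re}\Phi$ with respect to $\rho(z)$ and $\rho(w)$ both equal $-1$ on $\Delta$. So on $Y$, near $\Delta$,
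$$\operatorname{Re}\Phi(z,w)\ge|x-y|^4+\tfrac12\big(|\rho(z)|+|\rho(w)|\big).$$
Glue $\Phi$ to the constant $1$ by a symmetric cutoff equal to $1$ near $\Delta$. This gives $\operatorname{Re}\Phi\ge c\delta^4$ on all of $Y$, together with (P1) and (P2).

Finally, the mixed Hessian in (4) vanishes when $V$ or $W$ is $\nu$. In the coordinates of (P3) we therefore have
$$\Psi(z,w)-\Psi(x,y)=[\Psi(z,p)-\Psi(x,p)]+[\Psi(p,w)-\Psi(p,y)]+O(|(z,w)|^3).$$
The first bracket vanishes when $\rho(z)=0$, and $d_z\Psi(\nu)=-i$ at $(p,p)$. So it equals $-i\rho(z)(1+f(z))$ with $f(p)=0$. By symmetry, the second bracket is $-i\rho(w)(1+\overline{f(w)})$. ∎

Since $\delta^me^{-ct\delta^4}=O(t^{-m/4})$ for $m\ge0$, and each derivative costs at most a factor $t$, we obtain
$$|a\,e^{-t\Phi}|_q=O(t^{\,q-m/4})\qquad(a\in\mathcal I^m,\ m\in\mathbb Z,\ t\ge1).\tag{5}$$

## 4. A reproducing formula

**Lemma 3.** *There is $a\in C^\infty(Y)$, equal to $\pi^{-n}\det\mathcal L$ on $\Delta$, such that the function*
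$$G=n!\,a\,\Phi^{-n-1}=\int_0^\infty t^na\,e^{-t\Phi}\,dt$$
*satisfies $f(w)=(f,G(\cdot,w))$ for all $f\in\mathcal H$ and $w\in M$.*

*Proof.* We may assume $f\in\mathcal H^\infty$. By a partition of unity in $w$, it suffices to treat $w$ near a given point $p\in\overline M$. If $p\in M$, the mean value property, with a radial bump function in a chart, gives a smooth $G$. We then put $a=G\Phi^{n+1}/n!$.

Let $p\in X$, and work in a small convex holomorphic chart. Integrate the derivative of $\Phi(\cdot,z)$ along the segment from $z$ to $w$. This gives
$$\overline{\Phi(z,w)}=\Phi(w,z)=-2r(z)+\sum_j\sigma_j(z,w)(z_j-w_j),$$
$$\sigma_j=-\int_0^1(\partial_j\Phi)\big(z+s(w-z),z\big)\,ds+\frac{\bar z_j-\bar w_j}{|z-w|^2}\,\varepsilon(z,w).$$
Here $\varepsilon$ is the contribution of $\bar\partial\Phi$. It vanishes to infinite order on $z=w$, so $\sigma_j$ is smooth. On $z=w$ we have $\sigma_j=2\partial_jr$ and $\bar\partial_w\sigma_j=0$. Thus the form $\sigma=\sum\sigma_j\,dz_j$ satisfies
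$$\sigma=2\partial r,\qquad\bar\partial\sigma=2\bar\partial\partial r\qquad\text{on }z=w.\tag{6}$$

For $w\in M$ put
$$\eta_0=\frac{\sigma}{\overline\Phi},\qquad \eta=\eta_0-\frac{2r(z)}{\overline\Phi}\,\frac{\sum(\bar z_j-\bar w_j)\,dz_j}{|z-w|^2}.$$
Then $\sum\eta_j(z_j-w_j)=1$, while $\eta_0$ is smooth across $z=w$. At points of $X$, the difference $\Omega(\eta)-\Omega(\eta_0)$ is $\bar\partial r$ wedged with a form of holomorphic degree $n$. It is therefore a multiple of $dr$, and it pulls back to zero on $X$.

Take a cutoff $\theta(z)$ supported in the chart and equal to $1$ near $p$, and let $w$ be close to $p$. Apply Stokes' theorem to $\theta f\,\Omega(\eta)$ on $M$ minus a small ball about $w$, and use the Cauchy–Fantappiè formula on that ball. Then apply Stokes' theorem to $\theta f\,\Omega(\eta_0)$ on $M$. We get
$$f(w)=\int_X\theta f\,\Omega(\eta_0)-\int_Mf\,d\theta\wedge\Omega(\eta)=\int_Mf\,\Big[\theta\,d\Omega(\eta_0)+d\theta\wedge\big(\Omega(\eta_0)-\Omega(\eta)\big)\Big].$$
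The term containing $d\theta$ is smooth in $(z,w)$ up to the boundary, because $z$ stays away from $w$ on its support. For the other term,
$$d\Omega(\eta_0)=\frac{\overline\Phi\,(\bar\partial\sigma)^n-n\,\bar\partial\overline\Phi\wedge\sigma\wedge(\bar\partial\sigma)^{n-1}}{(2\pi i)^n\,\overline\Phi^{\,n+1}}.$$
So the bracket has the form $n!\,\bar a\,\overline\Phi^{\,-n-1}dv$, with $a$ smooth and $dv$ the volume form.

On $\Delta$ we have $\overline\Phi=0$, $\bar\partial\overline\Phi=-2\bar\partial\rho$ and $|\partial\rho|^2=\frac12$. With (6), this gives
$$n!\,\bar a\,dv=2n\pi^{-n}\,i\partial\rho\wedge\bar\partial\rho\wedge(i\partial\bar\partial\rho)^{n-1}=n!\,\pi^{-n}\det\mathcal L\;dv$$
on $\Delta$, as required. ∎

## 5. Projecting a wave packet

For a family $u_t\in C^\infty(Y)$, $t\ge1$, we write
$$u_t\sim e^{-t\Phi}\sum_{l\ge0}t^{-l}a_l$$
if, for all $q$ and $N$, the remainder after $L$ terms is $O(t^{-N})$ in $C^q(Y)$ for all large $L$. By (5), the remainder after any number $L$ of terms is then $O(t^{q-L})$ in $C^q(Y)$.

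Let $\mathcal W^m$ be the set of families that have such an expansion with $a_l\in\mathcal I^{m-2l}$ for all $l$. By (5) again,
$$|u_t|_q=O(t^{\,q-m/4})\qquad(u_t\in\mathcal W^m).\tag{7}$$

**Lemma 4.** *The projection $B$ maps $\mathcal W^m$ into itself, and it does not change the restriction to $\Delta$ of the leading coefficient $a_0$.*

*Proof.* Call a $(1,0)$ vector field $V$ on $\overline M$ *tangent* if $V\rho=0$ on $X$. It may depend smoothly on $w$. For $f\in\mathcal H^\infty$ we have $V\bar f=0$, so $(\operatorname{div}V,f)=\int_M\operatorname{div}(\bar fV)\,dv=0$. Thus $B\operatorname{div}V=0$ for every tangent field. Applied to the field $e^{-t\Phi}V$, this gives
$$B\big((V\Phi)\,e^{-t\Phi}\big)=t^{-1}B\big((\operatorname{div}V)\,e^{-t\Phi}\big).\tag{8}$$

*Claim.* Every $g\in\mathcal I^m$ can be written as $g=h+V\Phi$, where $h\in\mathcal I^m$, the form $\bar\partial h$ vanishes to infinite order on $\Delta$, and $V$ is tangent with coefficients in $\mathcal I^{m-1}$.

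To prove the claim we may assume $m\ge0$. Near $p\in X$, choose holomorphic coordinates and a $(1,0)$ frame $L_1,\dots,L_n$ with $L_j\rho=0$ for $j<n$ and $L_n\rho=1$. The fields $V_j=L_j$ $(j<n)$ and $V_n=\rho L_n$ are tangent. The functions $\zeta_j=V_j\Phi$ vanish on $\Delta$, and there
$$\bar L_l\zeta_j=-2\partial\rho([\bar L_l,L_j])=2\mathcal L(L_j,\bar L_l),\qquad \bar L_l\zeta_n=0,\qquad \bar L_n\zeta_n=-2\qquad(j,l<n).$$
By strict pseudoconvexity, the forms $\bar\partial\zeta_1,\dots,\bar\partial\zeta_n$ are linearly independent on $\Delta$. Hence the $2n+1$ functions
$$\zeta_1,\dots,\zeta_n,\qquad z_1-w_1,\dots,z_n-w_n,\qquad\rho(w)$$
vanish on $\Delta$ and have $\mathbb C$-linearly independent differentials there. The real codimension of $\Delta$ is also $2n+1$. So these functions are obtained from real coordinates transverse to $\Delta$ by an invertible matrix of smooth functions, and they generate the ideal $\mathcal I^1$ locally.

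Write $g$ as a homogeneous polynomial of degree $m$ in these generators, with smooth coefficients $c(z,w)$. Replacing each $c(z,w)$ by $c(w,w)$ leaves an error in $\mathcal I^{m+1}$. Repeating this, we expand $g$ to infinite order in monomials of degree at least $m$, with coefficients that depend only on $w$. The terms that contain no $\zeta_j$ are holomorphic in $z$. By Borel's lemma, the other terms sum to $\sum c_j\zeta_j$ with $c_j\in\mathcal I^{m-1}$. So $V=\sum c_jV_j$ and $h=g-V\Phi$ satisfy the claim near $(p,p)$.

Now patch the local fields $V$, using a partition of unity in $w$ and cutoffs in $z$ that equal $1$ near the supports of its members. Define $h=g-V\Phi$ globally. Multiplication by a function of $w$ commutes with $\bar\partial$, so the claim follows.

Both $\bar\partial h$ and $\bar\partial\Phi$ vanish to infinite order on $\Delta$. By (5), $\bar\partial(he^{-t\Phi})=O(t^{-\infty})$ in $C^\infty(Y)$. So (3) and (8) give
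$$B(ge^{-t\Phi})=he^{-t\Phi}+t^{-1}B(g'e^{-t\Phi})+O(t^{-\infty}),\qquad g'=\operatorname{div}V\in\mathcal I^{m-2}.$$
Moreover $h=g$ on $\Delta$, since $V\Phi$ vanishes there. Iterating this identity and using the continuity of $B$ on $C^\infty(Y)$, we find $B(ge^{-t\Phi})\in\mathcal W^m$, with leading coefficient $h$. Apply this to each term in the expansion of a family in $\mathcal W^m$, with $m-2l$ in place of $m$. ∎

## 6. Proof of Theorem 1

### Step 1. Approximate eigenfunctions

With $a$ from Lemma 3, put $u_t=B(ae^{-t\Phi})$ for $t\ge0$. For $w\in M$, the Bergman kernel $B_w\in\mathcal H$ is the projection of $G(\cdot,w)$. Therefore
$$B_w=\int_0^\infty t^n\,u_t(\cdot,w)\,dt,\tag{9}$$
where the integral converges in $L^2(M)$. By Lemma 4, $u_t\in\mathcal W^0$. Formula (9) is thus already the Boutet de Monvel–Sjöstrand expansion of the Bergman kernel.

Let $\alpha\in C^\infty(\overline M)$ be a positive extension of $\omega_0(T)|_X$. Since $R$ has order one,
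$$R(ge^{-t\Phi})=(t\mu g+Rg)\,e^{-t\Phi}$$
for a fixed $\mu\in C^\infty(Y)$. On $\Delta$ we have $\mu=iT\Phi=-2i\partial\rho(T)=\omega_0(T)$, so $\mu-\alpha(w)\in\mathcal I^1$.

The operator $t^{-1}R-\alpha(w)$ replaces the coefficients $a_l$ of an expansion by $(\mu-\alpha(w))a_l+Ra_{l-1}$, where $a_{-1}=0$. It therefore maps $\mathcal W^m$ into $\mathcal W^{m+1}$. Define
$$u_{j,t}=\big(BR-t\alpha(w)\big)^ju_t.$$
These functions are holomorphic in $z$, so $u_{j+1,t}=B(R-t\alpha(w))u_{j,t}$. By Lemma 4 and induction, $t^{-j}u_{j,t}\in\mathcal W^j$. Now (7), together with continuity for $0\le t\le1$, gives the basic estimate
$$|u_{j,t}|_q\le C_{j,q}\,(1+t)^{\,q+3j/4}\qquad(t\ge0).\tag{10}$$
We also record the expansion
$$u_{j,t}\sim e^{-t\Phi}\sum_{l\ge0}t^{\,j-l}a_{j,l},\qquad a_{j,l}\in\mathcal I^{j-2l},\qquad a_{0,0}|_\Delta=\pi^{-n}\det\mathcal L.\tag{11}$$

### Step 2. Self-adjointness

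Let $A_0$ be the operator $BR$ in $\mathcal H$ with domain $\mathcal H^\infty$. It is symmetric, because $T$ is tangent to $X$. Suppose $A_0^*f=\lambda f$ with $\lambda=\pm i$. By (9), for every $j$,
$$f(w)=\int_0^\infty t^n\,\big(\lambda-t\alpha(w)\big)^{-j}\,\big(f,u_{j,t}(\cdot,w)\big)\,dt.$$
By (10), the $w$-derivatives of order $q$ of the integrand are $O((1+t)^{n+q-j/4})$, uniformly on $\overline M$. Since $j$ is arbitrary, $f\in\mathcal H^\infty$. Symmetry then forces $f=0$.

Thus $A=A_0^*$ is self-adjoint, and so is $T_R=A\oplus0$ on $\mathcal H\oplus\mathcal H^\perp$. Since $\chi(0)=0$, the kernel of $\chi(T_R/k)$ is given by
$$K_k(\cdot,w)=\chi(A/k)B_w=\int_0^\infty t^n\,\chi(A/k)\,u_t(\cdot,w)\,dt.\tag{12}$$

### Step 3. The tail and polynomial bounds

Choose $I=[\Lambda^{-1},\Lambda]$ so large that
$$\operatorname{supp}\chi\subset\big[\Lambda^{-1}\max\alpha,\ \tfrac12\Lambda\min\alpha\big].$$
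If $t\ge\Lambda k$ and $\lambda/k\in\operatorname{supp}\chi$, then $t\alpha(w)-\lambda\ge\frac12t\min\alpha$. By the spectral theorem,
$$\chi(A/k)\,u_t=\Big[\chi(A/k)\big(A-t\alpha(w)\big)^{-j}\Big]u_{j,t}\qquad(t\ge\Lambda k).$$
The operator in brackets and all its $w$-derivatives have norm $O(t^{-j})$. By (10), the part $t\ge\Lambda k$ of (12) is $O(k^{-\infty})$ in $C^\infty(\overline M;\mathcal H)$. By (10) with $j=0$, the remaining part is $O(k^{n+1+q})$ in $C^q(\overline M;\mathcal H)$.

The same argument applies to a real $\tilde\chi\in C_c^\infty((0,\infty))$ that equals $1$ on $\operatorname{supp}\chi$. Since
$$K_k(z,w)=\big(\chi(A/k)B_w,\ \tilde\chi(A/k)B_z\big),$$
we conclude that $K_k\in C^\infty(Y)$, and that each $|K_k|_q$ grows at most polynomially. By interpolation, it suffices to prove (1) with the error measured in $L^2(Y)$.

### Step 4. Taylor's formula

Expand $\chi$ about the number $t\alpha(w)/k$. For $0\le t\le\Lambda k$, the spectral theorem and (10) give, uniformly in $w$,
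$$\Big\|\chi(A/k)u_t-\sum_{j<N}\frac{\chi^{(j)}(t\alpha(w)/k)}{j!\,k^j}\,u_{j,t}\Big\|\le\frac{\sup|\chi^{(N)}|}{N!\,k^{N}}\,\|u_{N,t}\|=O(k^{-N/4}).$$
Insert this in (12), replace $t$ by $kt$, and use the first $N$ terms of (11). Put
$$b_{j,l}(z,w,t)=\frac{\chi^{(j)}(t\alpha(w))}{j!}\;t^{\,n+j-l}\,a_{j,l}(z,w).\tag{13}$$
These functions are supported in $t\in I$, and we obtain
$$K_k=\sum_{j,l<N}k^{n+1-l}\int_Ie^{-kt\Phi}\,b_{j,l}\,dt+O(k^{n+1-N/4})\qquad\text{in }L^2(Y).\tag{14}$$

Since $b_{j,l}\in\mathcal I^{j-2l}$, Borel's lemma gives functions $b_l$, supported in $t\in I$, with
$$b_l-\sum_{j<N}b_{j,l}\in\mathcal I^{N-2l}\qquad\text{for all }N.$$
By (5), replacing $\sum_{j<N}b_{j,l}$ by $b_l$ in (14) costs $O(k^{n+1-l-(N-2l)/4})$, which is $O(k^{n+1-N/4})$. Now take $b\sim\sum_lk^{n+1-l}b_l$, again supported in $t\in I$. This amplitude does not depend on $N$, and $N$ is arbitrary. So (1) holds in $L^2(Y)$, and hence in $C^\infty(Y)$ by Step 3.

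On $\Delta$ we have $b_0=b_{0,0}$, which is (2). Properties (P1)–(P3) were proved in Lemma 2. Finally, in both cases of the last assertion of the theorem, $\tau(z)\hat\tau(w)$ vanishes near $\Delta$. That assertion therefore follows from (1) and (P1). ∎

## 7. Complements

The proof of Theorem 1 is complete. This section treats three choices made in its formulation.

**The domain of $T_R$.** One may define $BRBu=g\in L^2$ by testing only against $C_c^\infty(M)$. This gives the same operator.

Indeed, suppose $(u,BRB\phi)=(g,\phi)$ for all $\phi\in C_c^\infty(M)$. Taking $\phi=\operatorname{div}V$, with $V$ a compactly supported $(1,0)$ field, shows that $g\in\mathcal H$. By Kohn's estimate, $BRB:H^2\to L^2$ is bounded, so the identity extends to $\phi\in H_0^2(M)$.

Extend $E$ to a smooth $(1,0)$ field on $\overline M$, and put $Dv=\operatorname{div}(2\rho vE)$. Then $BD=0$ and $D(\rho^jv)=(j+1)\rho^jv+O(\rho^{j+1})$. For $v\in C^\infty(\overline M)$, the function $\phi=(1-\frac12D)(1-D)v$ is therefore $O(\rho^2)$, and $B\phi=Bv$; this is Bell's construction [Be]. Hence $(u,BRBv)=(g,\phi)=(g,v)$.

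**Other boundary phases.** The usual freedom in the phase of the Szegő kernel is multiplication by a smooth function, modulo functions that vanish to infinite order on the diagonal; see [HMM, Theorem 3.23]. Formula (1) allows the same freedom.

**Proposition 5.** *Let $U\subset M'$ be open, and let $\varphi$ be smooth on $(U\cap X)^2$ with $\operatorname{Im}\varphi\ge0$. Suppose that $\varphi$ vanishes exactly on the diagonal, that $d_x\varphi=\omega_0$ there, and that $\varphi$ agrees there to infinite order with a smooth multiple of $\Psi$. Then $\varphi$ extends to a phase $\Psi'$ on $Y\cap U^2$ with $d\Psi'=d\Psi$ on $\Delta$ and $\operatorname{Im}\Psi'>0$ off $X\times X$. For suitable amplitudes, (1) and (2) hold locally uniformly with $\Psi'$ in place of $\Psi$.*

*Proof.* Since $|\Psi|\ge c\delta^4$, the quotient $h=\varphi/\Psi$ is smooth, and it equals $1$ on the diagonal. Extend $h$ smoothly. Near $\Delta$, we have $\operatorname{Im}(h\Psi)>0$ off $X\times X$, by the normal derivative argument in Lemma 2. Put
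$$\Psi'=h\Psi-iC(z,w)\big(\rho(z)+\rho(w)\big),$$
where the smooth function $C\ge0$ vanishes near $\Delta$ and is large enough elsewhere. Then $\Psi=(1+\beta)\Psi'$ with $\beta\in\mathcal I^1$.

By (5), we may cut off the amplitudes so that $|\beta|\le\frac12$ on their supports. There the phases $\Psi_s=(1+s\beta)\Psi'$, $0\le s\le1$, satisfy $\operatorname{Im}\Psi_s\ge0$ and, locally, $|\Psi_s|\ge c'\delta^4$. For $g\in\mathcal I^N$ supported in $t\in I$, integration by parts in $t$ gives
$$\int e^{ikt\Psi_s}g\,dt=O\big(\delta^N(1+k\delta^4)^{-N}\big)=O(k^{-N/4}).\tag{15}$$
Integration by parts also gives
$$\partial_s^j\int e^{ikt\Psi_s}b_l\,dt=\Big(\frac{-\beta}{1+s\beta}\Big)^j\int e^{ikt\Psi_s}\,\partial_t^j(t^jb_l)\,dt.$$
Let $b_l'$ be a Borel sum of $\sum_j(-\beta)^j\partial_t^j(t^jb_l)/j!$. Taylor's formula in $s$ and (15) show that
$$\int e^{ikt\Psi}b_l\,dt=\int e^{ikt\Psi'}b_l'\,dt+O(k^{-\infty}).$$
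Interpolation gives the same for all derivatives, and $b_l'=b_l$ on $\Delta$. Take $b'\sim\sum_l k^{n+1-l}b_l'$. ∎

**The direction $\nu$.** For any phase $h\Psi$ with $h=1$ on $\Delta$, the expansion in (P3) forces $\partial_\rho=\nu$ at $p$. Its linear terms give $\partial\rho(\partial_\rho)=\frac12$. For real $V\in\ker\omega_0\cap T_pX$, formula (4) shows that the mixed Hessians of $h\Psi$ on $(\partial_\rho,V)$ and on $(V,\partial_\rho)$ have sum
$$-4i\operatorname{Re}\,\partial\bar\partial\rho\big(\partial_\rho^{1,0},V^{0,1}\big),$$
whatever $h$ is. The expansion in (P3) makes this zero for all such $V$. Hence $\partial_\rho^{1,0}=E$.

## References

[Be] S. Bell, *Biholomorphic mappings and the $\bar\partial$-problem*, Ann. of Math. 114 (1981), 103–113.

[BBS] R. Berman, B. Berndtsson, J. Sjöstrand, *A direct approach to Bergman kernel asymptotics for positive line bundles*, Ark. Mat. 46 (2008), 197–217.

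[BG] L. Boutet de Monvel, V. Guillemin, *The Spectral Theory of Toeplitz Operators*, Ann. of Math. Studies 99, Princeton, 1981.

[BS] L. Boutet de Monvel, J. Sjöstrand, *Sur la singularité des noyaux de Bergman et de Szegő*, Astérisque 34–35 (1976), 123–164.

[CHH] C.-C. Chang, H. Herrmann, C.-Y. Hsiao, *On the second coefficient in the semi-classical expansion of Toeplitz operators*, arXiv:2412.11697.

[Fe] C. Fefferman, *The Bergman kernel and biholomorphic mappings of pseudoconvex domains*, Invent. Math. 26 (1974), 1–65.

[FK] G. B. Folland, J. J. Kohn, *The Neumann Problem for the Cauchy–Riemann Complex*, Ann. of Math. Studies 75, Princeton, 1972.

[GC] *Beyond expectation values: generalized semiclassical expansions for matrix elements of gauge coherent states*, arXiv:2603.29826.

[HHMS] H. Herrmann, C.-Y. Hsiao, G. Marinescu, W.-C. Shen, *Semi-classical spectral asymptotics of Toeplitz operators on CR manifolds*, arXiv:2303.17319.

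[Hs] C.-Y. Hsiao, *Projections in several complex variables*, Mém. Soc. Math. France 123 (2010).

[HM] C.-Y. Hsiao, G. Marinescu, *Semi-classical spectral asymptotics of Toeplitz operators on strictly pseudoconvex domains*, arXiv:2308.09820.

[HMM] C.-Y. Hsiao, X. Ma, G. Marinescu, *Geometric quantization on CR manifolds*, arXiv:1906.05627.

[KS] N. Kerzman, E. M. Stein, *The Szegő kernel in terms of Cauchy–Fantappiè kernels*, Duke Math. J. 45 (1978), 197–224.

[Li] E. Ligocka, *The Hölder continuity of the Bergman projection and proper holomorphic mappings*, Studia Math. 80 (1984), 89–107.

[Ra] R. M. Range, *Holomorphic Functions and Integral Representations in Several Complex Variables*, Graduate Texts in Math. 108, Springer, 1986.

[Sh] W.-C. Shen, *Spectral asymptotics of semi-classical Toeplitz operators on Levi non-degenerate CR manifolds*, arXiv:2505.13014.
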